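# Semistable models of Fulton–MacPherson spaces without base change

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from a semistable degeneration of a variety $X$, Mok constructed a logarithmically smooth degeneration of the Fulton–MacPherson space $X[n]$. It requires a ramified base change and can be singular. We construct a semistable degeneration of $X[n]$ over the original base, with semistable universal family and forgetful maps. The base may have any dimension or mixed characteristic, and the points may be weighted. The construction commutes with normalisation of the special fibre, which gives an exact degeneration formula. We prove a uniqueness theorem for its first step, and show that Mok's base change has at least doubly exponential degree once there is a triple point. We also express tautological integrals on logarithmic Fulton–MacPherson spaces through logarithmic Chern numbers, a problem posed by Mok.

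## 1. Introduction

### 1.1 What was known

Let $X[n]$ be the Fulton–MacPherson compactification [FM] of the space of $n$ distinct points on a smooth variety $X$. Kim and Sato [KS] constructed a version relative to a smooth divisor. For a semistable degeneration of $X$ whose special fibre has smooth singular locus, Abramovich and Fantechi [AF] degenerated $X^n$, and Routis [R] degenerated $X[n]$.

To my knowledge, the best general results are those of Mok [M, §1.1].

1. Every simple normal crossings pair $(X,D)$ has a simple normal crossings compactification $\mathrm{FM}_n(X|D)$ of the configuration space of $X\setminus D$. It carries a flat, logarithmically smooth family.
2. Every semistable degeneration of $X$ over a curve gives a proper, flat, logarithmically smooth degeneration of $X[n]$ with reduced fibres.
3. Each component of its special fibre is a proper birational modification of a product of spaces as in (1). The factors belong to the components of an auxiliary expansion.

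The model in (2) is defined after a base change of some degree $h_n$, called $h_{\rm tot}$ in [M, §4.3]. It can be singular [M, §§1.3.4, 4.6]. General semistable reduction [KKMS, ALT] removes singularities, but allows a further base change.

Mok leaves open the weighted analogues [M, §1.3.2] and the universality of tautological integrals on $\mathrm{FM}_n(X|D)$ [M, §1.2]. For $D=\emptyset$, universality follows from [FM]; see also [N].

### 1.2 The construction

A *regular pair* is a separated regular noetherian scheme $B$ with a strict normal crossings divisor $\partial B$, possibly empty. Its *interior* is $B^\circ=B\setminus\partial B$.

A separated finite type morphism $W\to B$ of regular pairs is *semistable* if each $w\in W$ has a Zariski neighbourhood étale over a model

$$\operatorname{Spec}R[x_{j,a},\,x'_l,\,z_m]\big/\big(x_{j,1}\cdots x_{j,r_j}-t_j:\ 1\le j\le s\big).\tag{1}$$

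Here $\operatorname{Spec}R\subseteq B$ is open, the $t_j$ define the components of $\partial B$ through the image of $w$, and the $x_{j,a},x'_l$ define the components of $\partial W$ through $w$.

Such a model is automatically a regular pair. It is flat and logarithmically smooth over $B$, with geometrically reduced fibres. A presentation in which some $t_j,x_{j,a},x'_l$ are units at $w$ is equally good: absorb the units and rename the variables. We assume constant relative dimension $d\ge1$, and write $W^n$ for the fibre power over $B$.

Partition the components of $\partial W$ into totally ordered sets, called *flags*. We require that the components over each component of $\partial B$ form one flag. These flags are *vertical*, and the others are *horizontal*. Such a choice always exists. For a flag $Y_1<\dots<Y_r$, put $Y_{\le a}=Y_1+\dots+Y_a$.

**First step.** Let $W^{[n]}$ be the blow-up of $W^n$ in the product of the ideals

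$$\mathcal O(-\mathrm{pr}_i^*Y_{\le a})+\mathcal O(-\mathrm{pr}_j^*Y_{\le b}),\tag{2}$$

taken over all flags and all $i,j,a,b$.

**Second step.** For nonempty $I\subseteq[n]$, let $\delta_I\subseteq W^{[n]}$ be the closure of the locus in $(W^\circ)^n$ where the points indexed by $I$ coincide. Let $\mathcal J_I$ be its ideal. Let $\mathcal G$ be a family of subsets of $[n]$ of size at least two, closed under taking supersets. Define

$$F_{\mathcal G}=F_{\mathcal G}(W/B)=\mathrm{Bl}_{\prod_{I\in\mathcal G}\mathcal J_I}W^{[n]}.$$

Its boundary is the reduced preimage of all $\mathrm{pr}_i^{-1}(\partial W)$ and all $\delta_I$ with $I\in\mathcal G$. Write $F_n$ when $\mathcal G$ contains every subset of size at least two. Weights $0<a_i\le1$ correspond to $\mathcal G=\{I:\sum_{i\in I}a_i>1\}$.

The *universal family* is $F^+_{\mathcal G}=F_{\mathcal G^+}$, where $\mathcal G^+=\mathcal G\cup\{I\cup\{n+1\}:I\in\mathcal G\}$.

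To compare with earlier constructions, we use Li's theorem [L, Theorem 1.3]. It says that blowing up the product of the ideals of a building set is the same as blowing up its members successively, in any order whose initial segments are building sets. This applies to the order used in [FM] and [M].

Hence, over an algebraically closed field, $F_n(X)=X[n]$ when $\partial X=\emptyset$. If $\partial X=D$ and all flags are singletons, the charts of Lemma 2.1 are those of Mok's grid subdivision, so $F_n(X)=\mathrm{FM}_n(X|D)$.

### 1.3 Results

**Theorem A (semistability).** *Let $W\to B$ be semistable, with any flags and any $\mathcal G$.*

1. *The morphism $F_{\mathcal G}\to B$ is semistable; in particular $F_{\mathcal G}$ is regular. It is projective over $W^n$, and its fibre over $b\in B^\circ$ is $F_{\mathcal G}(W_b)$. The symmetric group $\mathfrak S_n$ acts on $F_n$.*
2. *The universal family $F^+_{\mathcal G}\to F_{\mathcal G}$ and the forgetful maps $F_{n+1}\to F_n$ are semistable.*
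3. *The universal family has sections $s_1,\dots,s_n$ in its smooth locus. For $I\in\mathcal G$, the sections indexed by $I$ have no common point. The geometric fibres of $F_n^+\to F_n$ are stable Fulton–MacPherson degenerations of expansions of fibres of $W$.*

In particular, if a smooth proper variety over a discretely valued field has strictly semistable reduction, then so does every $X[n]$, over the same field.

For the next theorem, let $B_0$ be a component of $\partial B$, with flag $Y_1<\dots<Y_r$ above it. Put $W_0^\nu=\coprod_aY_a$. With the boundaries cut out by the remaining components, $W_0^\nu\to B_0$ is semistable. Give it the restrictions of the other flags, together with two new horizontal flags:

- $\Phi^-$ consists of the components of all $Y_a\cap Y_b\subset Y_a$ with $b<a$, ordered by increasing $b$.
- $\Phi^+$ consists of those with $b>a$, ordered by decreasing $b$.

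Tied components are disjoint, and their relative order has no effect.

**Theorem B (exact degeneration formula).**

1. *The preimage of $B_0$ in $F_{\mathcal G}(W/B)$ is a sum of regular divisors $F^\rho$, indexed by maps $\rho:[n]\to[r]$. Its normalisation satisfies*
$$\coprod_\rho F^\rho\ \cong\ F_{\mathcal G}(W_0^\nu/B_0).$$
2. *Suppose $\partial B_0=\emptyset$, as holds when $\dim B=1$. Let $\mathcal G_a$ consist of the members of $\mathcal G$ contained in $\rho^{-1}(a)$, viewed as a family on that index set. Then*
$$F^\rho\longrightarrow F_{\mathcal G_1}(Y_1/B_0)\times_{B_0}\cdots\times_{B_0}F_{\mathcal G_r}(Y_r/B_0)$$
*is an explicit sequence of blow-ups along regular centres of codimension two.*

For a curve over an algebraically closed field, the special fibre thus has exactly $r^n$ components. No proper model mapping onto $W^n$ has fewer.

The construction uses only the orders on the components through each point. It therefore also makes sense for a *local order*, meaning an orientation of the edges of the dual complex with no cyclic triangle (see §5).

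**Theorem C (uniqueness and base change).** *Let $B$ be a smooth curve over an algebraically closed field. Let $\partial B$ be one point, and let $\partial W$ be the fibre $W_0$ above it.*

1. *Let $n\ge3$. Let $P_2\to W^2$ and $P_n\to W^n$ be toroidal modifications, semistable over $B$, such that all projections $W^n\to W^2$ lift. Then $P_2=W^{[2]}$ and $P_n=W^{[n]}$ for a local order, which is unique up to reversal.*
2. *If $W_0$ has a triple point, Mok's degree $h_n$ is divisible by every positive integer $m\le2^{(n-2)/6}$. Hence $h_n$ grows at least doubly exponentially.*
3. *There is an integer $N$, depending only on $d$, with the following property. After a totally ramified base change $B'\to B$ of degree $N$, there is a semistable modification $W'$ of $W\times_BB'$, with a choice of flag, such that $\operatorname{Aut}(W/B)\times\mathfrak S_n$ acts on $F_n(W'/B')$ for all $n$.*

Part (3) shows that smoothness and symmetry in the components, which are contrasted in [M, §1.3.4], can be had together after a base change independent of $n$.

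Finally, let $(X,D)$ be a smooth projective simple normal crossings pair of dimension $d$ over an algebraically closed field, with any flags. Put $T=T_X(-\log D)$. Let $E_I\subset F_n(X)$ be the divisor where the points of $I$ collide (§3.1), and put $\psi_i=\sum_{I\ni i}E_I$.

**Theorem D (tautological integrals).**

1. *There is an isomorphism $s_i^*T_{F_n^+/F_n}\cong\mathrm{pr}_i^*T\otimes\mathcal O(-\psi_i)$.*
2. *Let $P$ be a polynomial in the classes $E_I$ and $\mathrm{pr}_i^*c_k(T)$. Then $\int_{F_n}P$ is a polynomial in the Chern numbers of $T$, depending only on $d,n,P$. In particular, it is independent of the flags.*
3. *Let $f(\psi,c_1,\dots,c_d)$ be a polynomial over a $\mathbb Q$-algebra. There is a series $\Theta_f$, depending only on $d$ and $f$, such that*
$$Z_f(X|D):=1+\sum_{n\ge1}\frac{q^n}{n!}\int_{\mathrm{FM}_n(X|D)}\prod_{i=1}^nf\big(\psi_i,\mathrm{pr}_i^*c_\bullet(T)\big)=\exp\int_X\Theta_f\big(c_\bullet(T);q\big).$$
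4. *If $(X,D)$ is a general fibre of a projective semistable family over a curve, with special fibre $\sum_aY_a$, then $Z_f(X|D)=\prod_aZ_f(Y_a|\partial Y_a)$.*

### 1.4 Credit and scope

Semistable resolutions of fibre products without base change go back to Gross–Schoen [GS] and Hartl [H]; see also [MR]. I do not claim the existence of such a resolution of $W^n$ as new. The triangulation behind (2) is the classical staircase triangulation, described by linear extensions as in [St]. For surfaces, our expansions are locally those that Tschanz [T] and Shafi–Tschanz [ST] use for Hilbert schemes. Orientations of dual graphs appear in [GHH]. The charts in §3.1 adapt those of [FM] and [DP]. For $D=\emptyset$, the description of the cotangent classes by the $\psi_i$ is in [N].

Our model is in general not a resolution of Mok's. The proof of Theorem C(2) shows that toroidal resolutions of Mok's model of $X^n$ cannot avoid the base change.

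When two members of a flag meet, the factors in Theorem B(2) can differ from Mok's $\mathrm{FM}(Y_a|\partial Y_a)$. In the unweighted case they compactify the same configuration spaces, and by Theorem D they have the same tautological integrals.

## 2. The spaces $W^{[n]}$

We use four standard facts.

- The blow-up of a product of ideals is universal among morphisms making each factor invertible.
- Blow-ups commute with flat base change.
- The strict transform of a closed subscheme is its blow-up in the restricted ideal.
- In a local ring, a principal ideal that is a finite sum of ideals equals one of them.

### 2.1 Charts

Fix a point of $W^n$ with projections $w_1,\dots,w_n$. Choose models (1) at the $w_i$ with the same $R$ and $t_j$. Use the same model for $i$ and $j$ when $w_i=w_j$. Ignore flags with no member through any $w_i$.

For a flag $\Phi$, rename the equations of its members through $w_i$ as $x_{i,1},\dots,x_{i,r_i}$, in order. Put

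$$y_{i,a}=x_{i,1}\cdots x_{i,a}.$$

Let $P_\Phi$ be the poset of pairs $(i,a)$, with $(i,a)<(i,b)$ for $a<b$. If $\Phi$ is vertical, every $y_{i,r_i}$ equals the base coordinate $t_\Phi$. In that case we identify the pairs $(i,r_i)$ to a single top element.

Near our point, and up to repetitions and unit ideals, the ideals (2) are the $(y_\alpha,y_\beta)$ with $\alpha,\beta\in P_\Phi$.

**Lemma 2.1.** *Over a neighbourhood of this point, $W^{[n]}$ is the étale pullback of a scheme covered by open charts*

$$U_L=\operatorname{Spec}R[u_{\Phi,k},z_{i,m}]\big/\big(u_{\Phi,1}\cdots u_{\Phi,|P_\Phi|}-t_\Phi:\ \Phi\text{ vertical}\big).$$

*Here $L$ runs over the choices of a linear extension $\alpha_1<\alpha_2<\cdots$ of each $P_\Phi$, and $y_{\alpha_k}=u_{\Phi,1}\cdots u_{\Phi,k}$.*

*Proof.* By flat base change we may work on the product of the models, with coordinate ring $A$. Both $A$ and $\mathcal O(U_L)$ are free $R$-modules, so they embed in their localisations at the boundary coordinates. These localisations coincide: each is the Laurent polynomial ring over $R[1/\prod t_j][z]$ in those $y_\alpha$ that are not vertical top elements.

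Since $L$ extends the partial orders, each $x_{i,a}$ is a monomial in the $u$'s. Hence

$$\mathcal O(U_L)=A[\,y_\beta/y_\alpha:\alpha<_L\beta\,].$$

This is a standard affine chart of the blow-up of $\prod(y_\alpha,y_\beta)$.

At any point of the blow-up, each ideal $(y_\alpha,y_\beta)$ is generated by $y_\alpha$ or by $y_\beta$. So divisibility is a total preorder on $P_\Phi$, compatible with its partial order. Refine it to a linear extension. The point lies in the corresponding chart. ∎

Give $W^{[n]}$ the reduced preimage of $\bigcup_i\mathrm{pr}_i^{-1}(\partial W)$ as its boundary. In a chart this is $\prod u_{\Phi,k}=0$.

**Corollary 2.2.**

1. *$W^{[n]}\to B$ is semistable, and $\Omega^{\log}_{W^{[n]}/B}=\bigoplus_i\mathrm{pr}_i^*\Omega^{\log}_{W/B}$.*
2. *Every map $\phi:[m]\to[n]$ induces a morphism $W^{[n]}\to W^{[m]}$.*
3. *The forgetful map $W^{[n+1]}\to W^{[n]}$ is semistable.*

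*Proof.* The charts have the form (1), and the $x$'s and $u$'s generate the same group of Laurent monomials. This proves (1). Part (2) follows from the universal property.

For (3), a linear extension for $n+1$ points restricts to one for $n$ points. Each old coordinate $u_{\Phi,k}$ is then the product of a nonempty block of consecutive new coordinates. The blocks are disjoint, so the map of charts has the form (1). ∎

We call the geometric fibres of $W^{[n+1]}\to W^{[n]}$ *expansions*. Tropically, each flag has a set of levels $\operatorname{val}(y_{i,a})$, determined by the marked points. The expansion is obtained by cutting along all hyperplanes $\operatorname{val}(y_{n+1,b})=\text{level}$. For singleton flags on a pair, these are Mok's grid expansions.

Collapsing $I$ to one index gives a section $W^{[n]/I}\to W^{[n]}$ of a forgetful map. It is a closed immersion with image $\delta_I$.

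### 2.2 The diagonals are locally linear

**Lemma 2.3.** *Let $\xi\in W^{[n]}$. The relation "$\xi\in\delta_{\{i,j\}}$" is an equivalence relation on $[n]$. Let $S$ be the set of least elements of its classes. Near $\xi$ there are $d$-tuples of functions $v_1,\dots,v_n$ vanishing at $\xi$, with $v_c=0$ for $c\in S$, such that:*

1. *the map $\big(\mathrm{pr}_S,(v_i)_{i\notin S}\big):W^{[n]}\to W^{[S]}\times\mathbb A^{d(n-|S|)}$ is étale, and the boundary is the preimage of $\partial W^{[S]}$;*
2. *if $I$ lies in one class, then $\mathcal J_I$ is generated by the entries of the $v_i-v_j$ with $i,j\in I$; otherwise $\mathcal J_I=(1)$.*

*Proof.* Write $i\sim j$ if two conditions hold: $\mathrm{pr}_i$ and $\mathrm{pr}_j$ agree on $\operatorname{Spec}\kappa(\xi)$, and every ratio $y_{i,a}/y_{j,a}$ is regular at $\xi$ with value $1$. This is an equivalence relation.

Suppose $\xi\in\delta_{\{i,j\}}$. One of $y_{i,a}/y_{j,a}$ and its inverse is regular at $\xi$, and it equals $1$ on the dense interior of $\delta_{\{i,j\}}$. So $i\sim j$. The converse will follow from the rest of the proof, in which classes are taken for $\sim$.

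For $i\sim c\in S$, let $v_i$ have entries

$$y_{i,a}/y_{c,a}-1\qquad\text{and}\qquad z_{i,m}-z_{c,m},$$

where vertical top elements are omitted. There are $d$ entries.

All $x_{i,a}$ vanish at $\xi$, so ties in the divisibility preorder may be broken arbitrarily. Choose $L$ so that the pairs $(i,a)$ with $i\sim c$ immediately follow $(c,a)$. Invert the ratios $y_{i,a}/y_{c,a}$ on $U_L$. By a monomial change of variables, the result is the product of $U_{L|S}$, a torus with these ratios as coordinates, and an affine space with coordinates $z_{i,m}-z_{c,m}$. This proves (1).

Let $I$ lie in a class, and let $Z=\{v_i=v_j:i,j\in I\}$. By (1), $Z$ is regular and its interior is dense. On $Z$, the points indexed by $I$ have the same image in the model (1). The diagonal of an étale morphism is open, so near $\xi$ these points coincide in $W$. Conversely, the interior diagonal satisfies the equations of $Z$. Thus $Z$ and $\delta_I$ have the same interior near $\xi$, and so are equal. ∎

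Equivalently, if $I$ lies in a class, then $\mathcal J_I$ is generated by the $y_{i,a}/y_{j,a}-1$ and $z_{i,m}-z_{j,m}$ for $i,j\in I$. These generators and the relation $\sim$ are compatible with the morphisms of Corollary 2.2(2). Therefore

$$\mathcal J_{I\cup J}=\mathcal J_I+\mathcal J_J\ \text{ if }I\cap J\ne\emptyset,\qquad\quad \mathcal J_I\text{ pulls back to }\mathcal J_{\phi(I)}.\tag{3}$$

The ideal of a singleton is zero.

## 3. Proof of Theorem A

### 3.1 Charts on $F_{\mathcal G}$

Let $\eta\in F_{\mathcal G}$ lie over $\xi$, and keep the notation of Lemma 2.3. For $I\in\mathcal G$, the ideal $\mathfrak a_I=\mathcal J_I\mathcal O_\eta$ is invertible. Put

$$\mathcal N=\mathcal N(\eta)=\{I\in\mathcal G:\ \mathfrak a_I\ne(1),\ \ \mathfrak a_I\ne\mathfrak a_J\text{ for all }J\supsetneq I\}.$$

If $I,J\in\mathcal N$ meet, then $\mathfrak a_{I\cup J}$ equals $\mathfrak a_I$ or $\mathfrak a_J$ by (3). So $I\cup J$ equals $I$ or $J$. Thus $\mathcal N$ is *nested*: any two members are disjoint or comparable.

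Let $K\in\mathcal G$ lie in a class. A set $I\supseteq K$ that is maximal subject to $\mathfrak a_I=\mathfrak a_K$ belongs to $\mathcal N$. If $\bar K$ denotes the smallest member of $\mathcal N$ containing $K$, then $K\subseteq\bar K\subseteq I$, and so

$$\mathfrak a_K=\mathfrak a_{\bar K}.\tag{4}$$

The maximal members of $\mathcal N$ are the classes that belong to $\mathcal G$. The other classes contain no member of $\mathcal G$.

The *children* of $I\in\mathcal N$ are the maximal members of $\mathcal N$ properly contained in $I$, together with the remaining singletons of $I$. For a child $J$ with $\min J\neq\min I$, put

$$b_{I,J}=v_{\min J}-v_{\min I}.$$

The ideal $\mathfrak a_I$ is generated by the entries of these vectors and by the ideals $\mathfrak a_J\subsetneq\mathfrak a_I$ of the non-singleton children. So some entry $g_I$ of some $b_{I,J}$ generates $\mathfrak a_I$. Define $e_{I,J}$ and $\tau_I$ by

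$$b_{I,J}=g_I\,e_{I,J},\qquad g_I=\prod_{K\in\mathcal N,\ K\supseteq I}\tau_K.\tag{5}$$

These functions are regular at $\eta$, and $\tau_I(\eta)=0$. For each $I$, the entry of the $e_{I,J}$ corresponding to $g_I$ equals $1$. Call the other entries *free*.

**Lemma 3.1.** *Take the $\tau_I$, the free entries of the $e_{I,J}$, and the $v_i$ with $i\notin S$ whose class is not in $\mathcal G$. Near $\eta$, these functions define an étale map from $F_{\mathcal G}$ to an affine space $A$ over $W^{[S]}$. The boundary is the union of the preimage of $\partial W^{[S]}$ and the divisors $\tau_I=0$.*

*Proof.* By Lemma 2.3 and flat base change, we may replace $W^{[n]}$ by $V=W^{[S]}\times\mathbb A^{d(n-|S|)}$. Let $\widetilde V$ be the blow-up of $V$ in the linear ideals $\mathcal J_K$, for $K\in\mathcal G$ lying in a class.

On a class belonging to $\mathcal G$, the pairs $\{\min I,\min J\}$ form a spanning tree. So the $b_{I,J}$ may replace its $v_i$ as linear coordinates. The formulas (5) then define a birational morphism $A\to V$. A neighbourhood of $\eta$ in $\widetilde V$ maps to $A$ over $V$.

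On $A$, the ideal $\mathcal J_K$ becomes $g_{\bar K}\mathfrak b_K$ for some ideal $\mathfrak b_K$. By (4), $\mathfrak b_K\mathcal O_\eta=(1)$, so $\mathfrak b_K$ is trivial near the image of $\eta$. The universal property now maps a neighbourhood of that image back to $\widetilde V$. The two maps are mutually inverse on a dense open set, and hence near $\eta$. The description of the boundary follows from (4) and (5). ∎

Lemma 3.1 and Corollary 2.2(1) show that $F_{\mathcal G}\to B$ is semistable. Projectivity and the action of $\mathfrak S_n$ are clear from the definition.

The charts also show that the fibres of $W^{[n]}$, $\delta_I$ and $F_{\mathcal G}$ over $b\in B^\circ$ are smooth with dense interior. So they are the strict transforms obtained by performing the construction on $W_b$. This proves A(1).

For $K\in\mathcal G$, let $\Lambda_K$ be the Cartier divisor on $F_{\mathcal G}$ defined by $\mathcal J_K$. Define divisors $E_I$, for $I\in\mathcal G$, by descending induction from

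$$\Lambda_K=\sum_{I\supseteq K}E_I.\tag{6}$$

By (4) and (5), near $\eta$ we have $E_I=\operatorname{div}\tau_I$ if $I\in\mathcal N(\eta)$, and $E_I=0$ otherwise. Thus the $E_I$ are regular effective divisors, and $\mathcal N(\eta)=\{I:\eta\in E_I\}$.

### 3.2 Forgetting a point

Write $*=n+1$. Let $\mathcal G'$ be $\mathcal G^+$ or, when $\mathcal G$ is the full family, the full family on $[n+1]$. By (3), there is a morphism $\pi:F_{\mathcal G'}\to F_{\mathcal G}$ with $\pi^*\Lambda_K=\Lambda'_K$. Then (6) gives

$$\pi^*E_I=E'_I+E'_{I\cup\{*\}}.$$

So if $\pi(\eta')=\eta$, then $\mathcal N(\eta)$ is obtained from $\mathcal N'=\mathcal N(\eta')$ by deleting $*$ from each member and discarding singletons.

We compare the charts of Lemma 3.1 at $\eta'$ and $\eta$. The index $*$ is never the least element of a set of size at least two, so we can use the same $v_1,\dots,v_n$ at both points. Two cases are immediate.

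- **(i) The class of $*$ is $\{*\}$.** The map of charts is the product of $W^{[S\cup\{*\}]}\to W^{[S]}$ with an identity map. It is semistable by Corollary 2.2(3).
- **(ii) The class of $*$ is larger, but is not in $\mathcal G'$.** The map of charts forgets $v_*$, so it is smooth.

Otherwise, let $I'=I\cup\{*\}$, with $*\notin I$, be the smallest member of $\mathcal N'$ containing $*$. The vectors $b$ at $\eta'$ are those at $\eta$ together with $b_{I',\{*\}}$. For members other than $I'$, we use the same generators $g$ at both points. Three cases remain.

- **(iii) $|I|\ge2$ and $I\notin\mathcal N'$.** Here $I\in\mathcal G$, and $\mathfrak a_I=\mathfrak a_{I'}$ by (4). We may take $g_{I'}=g_I$. The map of charts forgets $e_{I',\{*\}}$, so it is smooth.
- **(iv) $I\in\mathcal N'$.** The children of $I'$ are $I$ and $\{*\}$. The map of charts is given by $\tau_I=\tau'_I\tau'_{I'}$. It forgets the free entries of $e_{I',\{*\}}$ and preserves the other coordinates.
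- **(v) $|I|=1$.** This does not occur for $\mathcal G^+$. The map of charts forgets the free entries of $e_{I',\{*\}}$ and the boundary coordinate $\tau'_{I'}$.

Each map has the form (1). This proves A(2).

### 3.3 Sections and fibres

Consider the map $[n+1]\to[n]$ sending $*$ to $i$. By (3), it pulls each $\mathcal J_J$ with $J\in\mathcal G^+$ back to an ideal indexed by $\mathcal G$. It therefore induces a section $s_i:F_{\mathcal G}\to F^+_{\mathcal G}$.

Let $\eta'=s_i(\eta)$. Suppose $J\in\mathcal G^+$ contains $i$ or $*$. The invertible ideals $\mathfrak a_J\subseteq\mathfrak a_{J\cup\{i,*\}}$ have the same invertible pullback under $s_i$, so they are equal. Hence a member of $\mathcal N'$ contains $i$ if and only if it contains $*$. This excludes case (iv). Case (i) is excluded because $i$ and $*$ lie in one class. So $\pi$ is smooth along $s_i$.

Suppose the sections indexed by some $K\in\mathcal G$ have a common point. There the invertible ideal $\mathfrak a_{K\cup\{*\}}$ is the sum of the ideals generated by the $\mathcal J_{\{i,*\}}$, for $i\in K$. It must equal one of them. Its pullback under the corresponding $s_i$ is then zero. But that pullback is the invertible ideal $\mathfrak a_K$, a contradiction.

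Finally, consider the morphism

$$F_n^+\longrightarrow F_n\times_{W^{[n]}}W^{[n+1]}.\tag{7}$$

The target is a family of expansions, with marked points in the smooth locus by Lemma 2.3. Away from the marked points, (7) is an isomorphism by flat base change.

Near a marked point, Lemma 2.3 identifies (7), étale locally on the target, with a pullback of the same morphism for $\mathbb A^d$. By Lemma 3.1, these linear blow-ups commute with passage to geometric points of $W^{[S]}$. Over a field, Li's theorem identifies the morphism for $X=\mathbb A^d$ with the map $X[n]^+\to X[n]\times X$ of [FM], whose fibres over $X[n]$ are the stable degenerations of $X$.

So each fibre of $F_n^+\to F_n$ is an expansion with a stable tree of Fulton–MacPherson bubbles attached at every point where markings coincide. This proves A(3). ∎

## 4. Proof of Theorem B

### 4.1 Normalisation

Put $Y_\rho=Y_{\rho(1)}\times_{B_0}\dots\times_{B_0}Y_{\rho(n)}\subseteq W^n$, so that $(W_0^\nu)^n=\coprod_\rho Y_\rho$. Let $Y_\rho^\circ$ be the product of the interiors. The ideals (2) are invertible near $Y^\circ_\rho$. Let $Z_\rho$ be the closure of $Y_\rho^\circ$ in $W^{[n]}$.

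Work in a chart $U_L$, with the local numbering of §2.1. Let $u_1,\dots,u_N$ be the coordinates of the flag over $B_0$. The preimage of $B_0$ is $u_1\cdots u_N=0$.

Fix $k$. For each $i$, the variable $u_k$ occurs in exactly one of the monomials $x_{i,a}$; call that index $\rho(i)$. Then

$$\{\alpha_1,\dots,\alpha_{k-1}\}=P^-:=\{(i,a):a<\rho(i)\},$$
$$\{\alpha_k,\dots,\alpha_{N-1}\}=P^+:=\{(i,a):\rho(i)\le a<r_i\}.$$

Different $k$ give different $\rho$, and in this chart $Z_\rho=\{u_k=0\}$.

On $Y_\rho$, the partial products of $\Phi^-$ are the $y_\alpha$ with $\alpha\in P^-$. Those of $\Phi^+$ are the $y^+_{i,a}=x_{i,r_i}\cdots x_{i,a+1}$ with $(i,a)\in P^+$. On $\{u_k=0\}$ we have

$$y_{\alpha_l}=u_1\cdots u_l\quad(l<k),\qquad y^+_{\alpha_l}=u_Nu_{N-1}\cdots u_{l+1}\quad(k\le l<N).$$

Hence $\{u_k=0\}$ is exactly a chart of Lemma 2.1 for $(W_0^\nu)^{[n]}$. It is the chart given by $L$ on $P^-$, the reverse of $L$ on $P^+$, and the unchanged extensions for the other flags.

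Every chart over $Y_\rho$ arises in this way, by concatenating the two orders. So $Z_\rho$ and the part of $(W_0^\nu)^{[n]}$ over $Y_\rho$ are covered by the same charts. These identifications are the identity on the dense open set $Y^\circ_\rho$, so they glue. We obtain

$$\coprod_\rho Z_\rho\cong(W_0^\nu)^{[n]}.\tag{8}$$

By Lemma 2.3, $Z_\rho$ is locally pulled back from a boundary component of $W^{[S]}$. So $\delta_I\cap Z_\rho$ is regular, and $\delta_I\cap Y_\rho^\circ$ is dense in it. The latter is the ordinary diagonal of $Y_\rho^\circ$. Under (8), the ideal $\mathcal J_I$ therefore restricts to the corresponding ideal of $(W_0^\nu)^{[n]}$.

Let $F^\rho$ be the preimage of $Z_\rho$ in $F_{\mathcal G}$. By Lemma 3.1, it is regular and has no component inside any $E_I$. It is thus the strict transform of $Z_\rho$, which is the blow-up of $Z_\rho$ in the restricted ideals. This proves B(1).

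### 4.2 Factorisation

Let $Q$ be the product in B(2). It is a regular pair because $\partial B_0=\emptyset$.

On $Z_\rho$, the ideal $\mathcal J_I$ is trivial unless $\rho$ is constant on $I$. If $\rho(I)=\{a\}$, it is pulled back from $Y_a^{[\rho^{-1}(a)]}$, by (3). By the universal property, $F^\rho$ is therefore the blow-up of $Q$ in those ideals (2), for the flags of $W_0^\nu$, that have $\rho(i)\ne\rho(j)$.

Call a sequence of divisors $0=A_0\le A_1\le\dots\le A_M$ a *chain* if its increments $A_k-A_{k-1}$ are regular unions of boundary components, possibly empty, with no components in common.

Fix a flag of $W_0^\nu$ and an index $a$. Consider the pullbacks of the partial sums of this flag under the $\mathrm{pr}_i$ with $\rho(i)=a$. Locally on $Q$ they are totally ordered. Sorting them gives global divisors, and these form a chain by Lemmas 2.1 and 3.1. Chains for different flags, or for different $a$, have no common components.

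It suffices to merge two such chains $(A_k)_{k\le M}$ and $(A'_l)_{l\le M'}$ into a single chain, and then repeat. To do so, blow up the ideals

$$\mathcal O(-A_k)+\mathcal O(-A'_l)$$

in lexicographic order of $(k,l)$.

We maintain the following invariant. The current scheme is a regular pair. Near each point there is a pair $(k',l')$, either not yet treated or with $k'=M+1$ or $l'=M'+1$, such that:

- the $A_k$ with $k<k'$ and the $A'_l$ with $l<l'$ are totally ordered, with maximum $C$;
- the remaining divisors form two branches, $C\le A_{k'}\le A_{k'+1}\le\cdots$ and $C\le A'_{l'}\le A'_{l'+1}\le\cdots$;
- all increments in this Y-shaped poset are regular unions of boundary components, with no components in common.

Initially $(k',l')=(1,1)$. Let $(k,l)$ be the next pair to be treated. If $k<k'$ or $l<l'$, then $A_k$ and $A'_l$ are comparable, and the ideal is already invertible.

Otherwise $(k,l)=(k',l')$, because $(k',l')$ has not been treated. The ideal is then $\mathcal O(-C)$ times the ideal of $(A_k-C)\cap(A'_l-C)$. This intersection is empty or regular of codimension two. On the two standard charts of its blow-up, the invariant holds with $(k+1,l)$ and with $(k,l+1)$ respectively.

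At the end one branch is empty near every point, so we have a single chain. This proves B(2). ∎

If $r=2$ and $\partial W=Y_1+Y_2$, there is nothing to merge, and $F^\rho$ is the product itself.

## 5. Proof of Theorem C

Let $\Delta$ be the dual complex of $W_0$. The scheme $W^n$ is toroidal, and its polyhedral complex is $\Delta^n$, whose cells are products of simplices. We use the following dictionary [KKMS, Chapter II].

- Toroidal modifications correspond to rational polyhedral subdivisions.
- A projection lifts exactly when it maps cells into cells.
- After a base change with ramification index $h$, the special fibre is reduced exactly when all vertices have coordinates in $\frac1h\mathbb Z$.
- The model is then semistable exactly when the subdivision is a unimodular triangulation for that lattice.

A local order gives a total order on the vertices of each simplex of $\Delta$, compatibly with faces. The local blow-ups of §2.1 then glue, since on passing to a face the list of ideals changes only by repetitions and invertible ideals.

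By §4.1, the vertices of the simplex belonging to $U_L$ are the maps $\rho$ attached to the proper initial segments of $L$. So the triangulation of a cell $\sigma_1\times\dots\times\sigma_n$ defined by $W^{[n]}$ consists of all chains of vertices in the product order.

**Proof of (1).** Let $\mathcal T_2$ and $\mathcal T_n$ be the triangulations of $P_2$ and $P_n$. The only lattice points in a product of standard simplices are its vertices. So neither triangulation has new vertices, and the projections $\mathcal T_n\to\mathcal T_2$ are simplicial. We may assume that $\Delta$ has an edge.

For edges $e,e'$ of $\Delta$, exactly one diagonal of the square $e\times e'$ belongs to $\mathcal T_2$. It is the graph of an affine bijection $\varphi_{e'e}:e\to e'$.

Consider a cube $e\times e'\times e''$ in $\Delta^n$, with the other coordinates fixed at a vertex. The preimages of the three chosen diagonals are subcomplexes of $\mathcal T_n$. If $\varphi_{e''e'}\varphi_{e'e}\ne\varphi_{e''e}$, their intersection is the centre of the cube, which would be a new vertex. Hence

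$$\varphi_{e''e'}\varphi_{e'e}=\varphi_{e''e}.$$

So there is an orientation of all edges that is preserved by every $\varphi_{e'e}$. It is unique up to simultaneous reversal.

Let $\sigma=abc$ be a triangle of $\Delta$, and let $e$ be an edge oriented from $0$ to $1$. The triangle $\sigma\times\{0\}$ is a face of a tetrahedron of $\mathcal T_2$ in the prism $\sigma\times e$. Say its fourth vertex is $(a,1)$. Then $(b,0)$ and $(c,0)$ are both joined to $(a,1)$, so the edges $ba$ and $ca$ both point to $a$. Thus no triangle is cyclic, and the orientation is a local order.

Now let $\rho,\rho'$ be joined by an edge of $\mathcal T_n$. Suppose they differ in coordinates $i$ and $j$. The projection of the edge to these coordinates is a chosen diagonal, so $\rho_i<\rho'_i$ if and only if $\rho_j<\rho'_j$. Hence $\rho$ and $\rho'$ are comparable in the product order.

Every simplex of $\mathcal T_n$ is therefore a chain, so $\mathcal T_n$ is a subcomplex of the triangulation of $W^{[n]}$. Both have support $\Delta^n$, so they are equal. The same argument applies to $\mathcal T_2$. ∎

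**Proof of (2).** Write $u_i^{(a)}$ for the barycentric coordinates of the $i$-th point. In Mok's subdivision of $\Delta^n$, every locus $\{u_i^{(a)}=u_j^{(a)}\}$ is a subcomplex. Indeed, the hyperplanes $x_a=u_i^{(a)}$ and $x_a=u_j^{(a)}$ are subcomplexes of the tropical universal family, whose cells map onto cells [M, §4.3]. The locus is the image of their intersection.

Consequently, a configuration in a triangle of $\Delta$ is a vertex of Mok's subdivision if it is the unique solution of a system of such equations and of equations $u_i^{(a)}=0$. We construct such a vertex with a coordinate equal to $1/m$.

The binary expansion of $m$ gives integers $1=m_0<m_1<\dots<m_\ell=m$ with $\ell\le2\log_2m$, such that each $m_j$ with $j\geq1$ equals $m_{j'}+m_{j''}$ for some $j',j''<j$. In a triangle $x+y+z=1$, take points $A_j,B_j$ for $0\le j\le\ell$ and $C_j$ for $1\le j\le\ell$. Impose

$$y(A_j)=x(B_j)=0,\qquad z(A_j)=z(B_j),\qquad z(A_\ell)=0,$$
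$$x(C_j)=x(A_{j'}),\qquad y(C_j)=y(B_{j''}),\qquad z(C_j)=z(A_j).$$

Put $s_j=x(A_j)$. The equations say that

$$A_j=(s_j,0,1-s_j),\qquad B_j=(0,s_j,1-s_j),\qquad C_j=(s_{j'},s_{j''},1-s_j),$$

with $s_j=s_{j'}+s_{j''}$ and $s_\ell=1$. Their unique solution is $s_j=m_j/m$, and it lies in the triangle.

This uses $3\ell+2\le6\log_2m+2\le n$ points. Fix the remaining points at a corner. We obtain a vertex with coordinate $s_0=1/m$, so $m$ divides $h_n$. This vertex survives in every refinement of Mok's subdivision.

By Chebyshev's estimate, $\operatorname{lcm}(1,\dots,M)$ grows exponentially in $M$. Taking $M=\lfloor2^{(n-2)/6}\rfloor$ gives the last assertion. ∎

**Proof of (3).** Let $\Gamma=\{x_0\ge\dots\ge x_d\ge0,\ \sum x_a=1\}$. By the Knudsen–Mumford–Waterman theorem [KKMS, Chapter III], there is an $N$ for which $\Gamma$ has a triangulation $\mathcal T$ that is unimodular for the lattice $\frac1N\mathbb Z^{d+1}$. Fix a total order on its vertices.

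Sorting barycentric coordinates, padded with zeros, defines a map $\Delta\to\Gamma$ that is invariant under $\operatorname{Aut}(W/B)$. It identifies each simplex of the barycentric subdivision with a face of $\Gamma$, preserving lattices. The pullback of $\mathcal T$ is therefore an invariant unimodular triangulation. It defines a semistable $W'\to B'$ with an action of $\operatorname{Aut}(W/B)$.

Order the components of $W'_0$ by their images in $\mathcal T$, breaking ties arbitrarily. Components that meet have different images. So the group preserves the order at every point, and it acts on every $F_n(W'/B')$. ∎

**Remark.** Changing the semistable toroidal model of $W^2$ cannot remove the blow-ups in Theorem B(2). Suppose $Y_a$ meets two other components $Y_b$ and $Y_c$. The triangulation must contain a diagonal of the square $ab\times ac$, and this diagonal ends at $(a,c)$ or at $(b,c)$. So the component over $Y_a\times Y_c$, or the one over $Y_b\times Y_c$, has an exceptional divisor.

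## 6. Proof of Theorem D

By Lemma 2.3, the diagonal $\delta_I\cong X^{[n]/I}$ is transverse to all boundary strata of $X^{[n]}$. Its conormal bundle is therefore the kernel of $\Omega^{\log}_{X^{[n]}}|_{\delta_I}\to\Omega^{\log}_{\delta_I}$. By Corollary 2.2(1), its normal bundle is

$$N_I=T^{\oplus I}/T,\tag{9}$$

where $T$ is pulled back from the common point and embedded diagonally. These identifications are compatible with inclusions $J\subset I$.

**Proof of (1).** Along $s_i$, the relative differential of (7) maps $s_i^*T_{F_n^+/F_n}$ to the pullback of $N_{\{i,*\}}$, which is $\mathrm{pr}_i^*T$. By §3.3, we are in case (ii) or case (iii) of §3.2.

In case (ii), the differential is an isomorphism, and no $E_J$ with $i\in J$ passes through the point.

In case (iii), $I$ is the smallest member of $\mathcal N$ containing $i$, and $v_*=v_{\min I}+g_Ie_{I',\{*\}}$. The differential is multiplication by $g_I$, which is a local equation of $\psi_i$ by (5).

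So the differential is an isomorphism onto $\mathrm{pr}_i^*T\otimes\mathcal O(-\psi_i)$. ∎

For a nested family $\mathcal N$, let $k_I$ be the number of children of $I\in\mathcal N$. Let $\varpi=\varpi(\mathcal N)$ be the partition of $[n]$ into the maximal members of $\mathcal N$ and the remaining singletons. Let $\iota:X^\varpi\to X^n$ be the corresponding diagonal. Let $T_I$ be the pullback of $T$ from the factor of $X^\varpi$ whose block contains $I$. Write $p:F_n\to X^n$ for the projection.

**Proposition 6.1.** *For integers $m_I\ge0$, the following holds in the Chow group of $X^n$:*

$$p_*\prod_{I\in\mathcal N}E_I\,(-\Lambda_I)^{m_I}=\iota_*\prod_{I\in\mathcal N}\big[c(T_I)^{1-k_I}\big]_{m_I+1-d(k_I-1)}.$$

*Here $[\ \cdot\ ]_j$ is the part of degree $j$, and is zero for $j<0$.*

*Proof.* Let $E_{\mathcal N}$ be the transverse intersection of the $E_I$ with $I\in\mathcal N$. It maps into each $\delta_I$. The surjection from the pullback of $\mathcal J_I$ onto $\mathcal O(-\Lambda_I)$ gives, on $E_{\mathcal N}$, a line subbundle $\mathcal O(\Lambda_I)\subset N_I$.

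If $J\in\mathcal N$ is a child of $I$, then $\Lambda_J\ge\Lambda_I+E_J$ by (6). So this line maps to zero in $N_J$. By (9), the common kernel of the maps $N_I\to N_J$, over all such children, is $T_I^{\oplus k_I}/T_I\cong T_I^{\oplus(k_I-1)}$.

We obtain a morphism from $E_{\mathcal N}$ to the fibre product over $X^\varpi$ of the bundles of lines $\mathbb P\big(T_I^{\oplus(k_I-1)}\big)$. It pulls the $I$-th hyperplane class back to $-\Lambda_I$.

The part of $E_{\mathcal N}$ lying on no other boundary component is dense in $E_{\mathcal N}$. It is an open stratum of the classical space $(X\setminus D)[n]$. There our morphism is the description of the stratum by screens [FM, §§1–2], with the $e_{I,J}$ as affine coordinates, and it is a dense open immersion. Hence the morphism is proper and birational.

It remains to push forward from the projective bundles. For a bundle $V$ of rank $e$, the $m$-th power of the hyperplane class on $\mathbb P(V)$ pushes forward to $[c(V)^{-1}]_{m+1-e}$ [F, §§3.1–3.2]. ∎

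**Proof of (2).** Treat the $E_I$ as independent variables, and define $\Lambda_I$ by (6). For an exponent vector $a=(a_I)$, put

$$M_a=\prod_{I:\,a_I>0}E_I\,(-\Lambda_I)^{a_I-1}.$$

Use a lexicographic order with $E_I>E_J$ whenever $|I|<|J|$. The leading term of $M_a$ is $\pm\prod E_I^{a_I}$. So the $M_a$ form a basis of $\mathbb Z[E_I]$.

Expand $P$ in this basis. The coefficients are polynomials in the variables $\mathrm{pr}_i^*c_k$ and do not depend on $X$. If the support of $a$ is not nested, then $M_a$ vanishes on $F_n$. If the support is a nested family $\mathcal N$, apply Proposition 6.1 and the projection formula. The term becomes the integral over $X^{\varpi(\mathcal N)}$ of a universal polynomial in the Chern classes of $T$ on the factors. This is a universal polynomial in the Chern numbers of $T$. ∎

**Proof of (3).** For a finite set $C$, let $P_C$ be the formal polynomial $\prod_{i\in C}f(\psi_i,\mathrm{pr}_i^*c_\bullet)$ for the index set $C$. Let $M^C_a$ be the corresponding basis elements.

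Fix a partition $\varpi$ of $[n]$. Set $E_J=0$ for every $J$ not contained in a block of $\varpi$. This substitution has two effects.

- It sends $P_{[n]}$ to $\prod_{C\in\varpi}P_C$.
- It sends $M_a$ to $\prod_{C\in\varpi}M^C_{a|C}$ if every set in the support of $a$ lies in a block, and to zero otherwise.

So, for $a$ supported within the blocks, the coefficient of $M_a$ in $P_{[n]}$ is the product of the coefficients of the $M^C_{a|C}$ in the $P_C$. The right side of Proposition 6.1 also factors over the blocks.

Let $\int_X\theta_m(c_\bullet(T))$ be the total contribution to $\int_{F_m}P_{[m]}$ of the nested supports whose partition has one block. By Proposition 6.1, $\theta_m$ can be taken to be a polynomial depending only on $d,m,f$. The two factorisations give

$$\int_{F_n}P_{[n]}=\sum_{\varpi}\ \prod_{C\in\varpi}\int_X\theta_{|C|}(c_\bullet(T)).$$

The exponential formula now proves (3), with $\Theta_f=\sum_{m\ge1}\theta_m\,q^m/m!$. ∎

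**Proof of (4).** The bundle $\Omega^{\log}_{W/B}$ restricts to $\Omega_X(\log D)$ on the general fibre. On $Y_a$, consider the composite

$$\Omega_{Y_a}(\log\partial Y_a)\longrightarrow\Omega_W(\log\partial W)|_{Y_a}\longrightarrow\Omega^{\log}_{W/B}|_{Y_a}.$$

In the model (1), the first and last bundles both have the basis $d\log x_b$ (for $b\neq a$), $d\log x'_l$, $dz_m$. So the composite is an isomorphism.

The cycles $[X]$ and $\sum_a[Y_a]$ are fibres of one flat proper family. Hence each logarithmic Chern number of $(X,D)$ is the sum of the corresponding numbers of the pairs $(Y_a,\partial Y_a)$. Now apply (3). ∎
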